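\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title{A short proof of the product formula\\ for walks in a triangular domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Mortimer and Prellberg found a product formula for the generating function of walks in a triangle of the triangular lattice, with any starting point, a free endpoint, and separate weights on the two directed sublattices. We prove this formula in a few lines by removing the first step of a walk. The product vanishes just outside the triangle, and when multiplied out it consists of a constant and six monomials, each of which solves the homogeneous recurrence. No catalytic variables, boundary series or bijections are needed.
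\end{abstract}

\section{Introduction}

A lattice walk can be shortened at either end. Removing its last step leads to a functional equation in catalytic variables, which is the setting of the Kernel method. Removing its first step leads to a recurrence in the starting point, as in the classical treatment of the gambler's ruin \cite[Chapter~XIV]{feller}. When the endpoint is free, the second approach has the advantage that the endpoint never has to be recorded.

Mortimer and Prellberg \cite{mp} took the first approach to walks in a triangle. From a functional equation in three catalytic variables they obtained a product formula, and deduced that walks from a corner are equinumerous with Motzkin paths of bounded height. Courtiel, Elvey Price and Marcovici \cite{cem} explained this equinumeracy bijectively and extended it to all starting points. Connections with cylindric tableaux are developed in \cite{hkko,elizalde}.

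With equal weights, the same walks describe the gambler's ruin with three players, also known as the three tower problem. Engel \cite{engel} established a product formula for its mean duration by checking a first-step recurrence; the formula goes back to Bachelier (see \cite{de}). Bruss, Louchard and Turner \cite{blt} found the distribution of the duration, and Stirzaker \cite{stirzaker} treated its variance with martingales.

In this paper we show that a check in the style of Engel's proves the whole Mortimer--Prellberg formula, for arbitrary weights. The proof occupies Sections~\ref{sec:rec} and~\ref{sec:prod} and uses no result from the papers above. Its ingredients have precedents in both \cite{mp} and \cite{cem}, which we identify in Section~\ref{sec:compare}.

\section{Statement of Results}

We begin with the one-dimensional case, where the method is classical. The \emph{line model} consists of walks in $\mathbb N_0^2$ with steps $(1,-1)$ and $(-1,1)$.

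\begin{prop}[{\cite[Corollary~2]{mp}}]
\label{line}
Let $q=(1-\sqrt{1-4t^2})/(2t)$. The length generating function of walks in the line model that start at $(u,v)$ and end anywhere is
\[
\frac{(1+q^2)(1-q^{u+1})(1-q^{v+1})}{(1-q)^2(1+q^{u+v+2})}\;.
\]
\end{prop}

The \emph{triangle model} of side-length $L\geq0$ consists of walks in
\[
\Delta_L=\{(u,v,w)\in\mathbb N_0^3 : u+v+w=L\}
\]
whose steps belong to one of the two sets
\begin{align*}
\Omega'&=\{(1,0,-1),\,(-1,1,0),\,(0,-1,1)\}\;,\\
\Omega''&=\{(-1,0,1),\,(1,-1,0),\,(0,1,-1)\}\;.
\end{align*}
A walk with $i$ steps in $\Omega'$ and $j$ steps in $\Omega''$ has weight $\alpha^i\beta^jt^{i+j}$. Let $G_\omega\in\mathbb Z[\alpha,\beta][[t]]$ be the total weight of all walks that start at $\omega\in\Delta_L$. Put
\[
s=(\alpha+\beta)t\;,\qquad p=sM(s)\;,\qquad M(s)=\frac{1-s-\sqrt{(1+s)(1-3s)}}{2s^2}\;.
\]
Here $M=1+sM+s^2M^2$ is the Motzkin generating function. Hence $p$ is a power series in $t$ without constant term, and $p=s(1+p+p^2)$. We use this relation in the two forms
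\begin{equation}
\label{p}
s\,(p^{-1}+1+p)=1\;,\qquad 1-3s=\frac{(1-p)^2}{1+p+p^2}=\frac{(1-p)^3}{1-p^3}\;.
\end{equation}

The main theorem is the following.

\begin{theorem}[{\cite[Theorem~3]{mp}}]
\label{main}
For all $u,v,w\geq0$,
\[
G_{(u,v,w)}=\frac{(1-p^3)(1-p^{u+1})(1-p^{v+1})(1-p^{w+1})}{(1-p)^3(1-p^{u+v+w+3})}\;.
\]
\end{theorem}

The same method also gives the link with Motzkin paths, without the use of continued fractions.

\begin{corollary}[{\cite[Corollary~4]{mp}}]
\label{motzkin}
Let $H=\lfloor L/2\rfloor$. Consider two-coloured Motzkin paths of height at most $H$, with no horizontal step at height $H$ if $L$ is even. The number of such paths with $i$ steps of the first colour and $j$ of the second equals the number of walks from a given corner of $\Delta_L$ with $i$ steps in $\Omega'$ and $j$ in $\Omega''$.
\end{corollary}

\section{Proofs}

\subsection{Line Model}

This case serves only as an illustration. Fix $L=u+v$, and let $g_{u,v}$ be the generating function in Proposition~\ref{line}. It is determined by
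\[
g_{u,v}-t\,(g_{u+1,v-1}+g_{u-1,v+1})=1\;,
\]
where $g=0$ if an index equals $-1$. The product
\[
(1-q^{u+1})(1-q^{v+1})=(1+q^{L+2})-q^{u+1}-q^{v+1}
\]
has the same boundary values. Substitute it into the left-hand side of the recurrence. The last two terms contribute nothing, because $t(q^{-1}+q)=1$, and the constant contributes $(1-2t)(1+q^{L+2})$. Dividing the product by this quantity and using $1-2t=(1-q)^2/(1+q^2)$ proves Proposition~\ref{line}.

\subsection{Triangle Model}

\subsubsection{The Recurrence}
\label{sec:rec}

Fix $L$. A step that leaves $\Delta_L$ lands on a point with a coordinate equal to $-1$; set $G=0$ at these points. For $\omega\in\Delta_L$, write
\[
(Tf)_\omega=\alpha t\sum_{\sigma\in\Omega'}f_{\omega+\sigma}+\beta t\sum_{\sigma\in\Omega''}f_{\omega+\sigma}\;.
\]
A walk is either empty or a step followed by a walk, so
\begin{equation}
\label{rec}
G-TG=1\quad\text{on }\Delta_L\;.
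\end{equation}
Since $T$ carries a factor $t$, equation (\ref{rec}) and the zero boundary values determine $G$, one power of $t$ at a time.

\subsubsection{The Product}
\label{sec:prod}

Regard $X=p^{u+1}$, $Y=p^{v+1}$ and $Z=p^{w+1}$ as functions of $(u,v,w)$. The function $F=(1-X)(1-Y)(1-Z)$ vanishes whenever a coordinate equals $-1$. On the plane $u+v+w=L$ we have $XYZ=p^{L+3}$, so
\begin{equation}
\label{expand}
F=(1-p^{L+3})-X-Y-Z+YZ+ZX+XY\;.
\end{equation}

The three steps of $\Omega'$ change any one coordinate by $-1$, $0$ and $1$, in some order. They therefore do the same to the sum of the other two coordinates. Both statements also hold for $\Omega''$. By (\ref{p}), each of the six monomials $m\in\{X,Y,Z,YZ,ZX,XY\}$ thus satisfies
\[
Tm=(\alpha+\beta)t\,(p^{-1}+1+p)\,m=m\;.
\]
Only the constant in (\ref{expand}) is left, and $T$ multiplies constants by $3s$. Hence
\begin{equation}
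\label{key}
F-TF=(1-3s)(1-p^{L+3})\quad\text{on }\Delta_L\;.
\end{equation}
The right-hand side is an invertible power series that does not depend on the point. Dividing $F$ by it gives a solution of (\ref{rec}) with zero boundary values, so
\[
G=\frac{(1-X)(1-Y)(1-Z)}{(1-3s)(1-p^{L+3})}\;.
\]
By the second identity in (\ref{p}), this is Theorem~\ref{main}.\qed

\subsubsection{Motzkin Paths}

To prove Corollary~\ref{motzkin}, give the two colours the weights $\alpha t$ and $\beta t$. For $0\leq h\leq H$, let $m_h$ be the total weight of the paths from height $h$ to height $0$ that obey the restrictions of the corollary. Removing the first step shows that these series are determined by
\begin{equation}
\label{mrec}
m_h=\delta_{h,0}+s\,(m_{h-1}+m_h+m_{h+1})\qquad(0\leq h\leq H)\;.
\end{equation}
Here $m_{-1}=0$. At the top we set $m_{H+1}=0$ if $L$ is odd, and $m_{H+1}=-m_H$ if $L$ is even; the latter convention cancels the forbidden horizontal step.

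The sequence $\mu_h=p^{h+1}-p^{L+2-h}$ obeys the same convention at the top, and (\ref{p}) gives $\mu_h=s(\mu_{h-1}+\mu_h+\mu_{h+1})$. After division by $s\mu_{-1}$, the term $s\mu_{-1}$ in the equation for $h=0$ becomes the term $\delta_{h,0}$ of (\ref{mrec}). Thus $m_h=\mu_h/(s\mu_{-1})$ for $0\leq h\leq H$. As $p/s=(1-p^3)/(1-p)$, we obtain
\[
m_0=\frac{(1-p^3)(1-p^{L+1})}{(1-p)(1-p^{L+3})}\;.
\]
By Theorem~\ref{main}, this equals $G_\omega$ for each corner $\omega$. Comparing coefficients of $\alpha^i\beta^jt^{i+j}$ proves the corollary.\qed

\section{Conclusion and Open Problems}

\subsection{Comparison with Earlier Proofs}
\label{sec:compare}

The proof in \cite{mp} substitutes six zeros of the Kernel into the functional equation, which gives six equations in nine unknown boundary series. A suitable linear combination, together with homogeneity, isolates the sum of three of these series. That sum is substituted back, and the result is factorised. Our argument is dual to this one: the six monomials in (\ref{expand}) correspond to the six zeros, and their signs to the linear combination. In the dual form no unknown boundary series arise, the combination is supplied by multiplying out $F$, and the answer is factorised from the start.

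The closest earlier use of the product $F$ is in \cite[Section~4]{cem}. There, with $p$ a free variable, the coefficients of $F/(1-p)^2$ define the \emph{profile} of a point. The recurrence for profiles rests on a polynomial identity equivalent to the case $\beta=0$ of (\ref{key}), so we do not claim that identity as new. It is used in \cite{cem} coefficient by coefficient, to express the number of $\Omega'$-walks through numbers of Motzkin meanders. To reach Theorem~\ref{main} by that route, one must also sum the generating functions of the meanders, and bring in $\Omega''$ through the symmetry theorem of \cite[Section~2]{cem}. The simplification here is that, at $p=sM(s)$, the identity is itself the recurrence for $G$. Moreover, the reason it holds applies to $\Omega'$ and $\Omega''$ alike, so the two weights require no further argument.

\subsection{Generating Function Properties}

Take $\alpha=\beta=1/6$. The coefficient of $t^n$ in $G_{(u,v,w)}$ is then the probability that three gamblers with fortunes $a=u+1$, $b=v+1$ and $c=w+1$ are all solvent after $n$ rounds. As $t$ increases to $1$, so does $p$, and Theorem~\ref{main} gives the mean duration $3abc/(a+b+c)$. In this limit, (\ref{rec}) is the recurrence checked by Engel \cite{engel}.

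\subsection{The Problem in General Dimension}

The proof also shows what is special about the line and the triangle. Consider walks in $\mathbb N_0^r$ with all $r(r-1)$ steps $e_i-e_j$, $i\neq j$, and expand $\prod_{i=1}^r(1-X_i)$, where $X_i=p^{u_i+1}$. Summing over the steps multiplies a product of $k$ distinct $X_i$ by
\[
r(r-1)+k(r-k)(p^{-1}-2+p)\;.
\]
For $p\neq1$, this factor is the same for all $1\leq k\leq r-1$ only when $r\leq3$. In higher dimensions, therefore, no single series $p$ removes all the non-constant terms. A directed model in a tetrahedron is solved by other means in \cite[Section~5]{cem}. Our argument does not settle the case of the full step-set with $r\geq4$, which was posed in \cite{mp}.

\end{document}
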